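\documentclass[a4paper,leqno,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gnought}{\G^{(0)}}
\newcommand{\Bone}{B_{(\mathrm{T}_1)}}
\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

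\thispagestyle{empty}

\noindent
\textbf{\Large A direct proof of the algebraic characterization of ample type I groupoids}

\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC classification: 20M18; 22A22, 46L05}}
\footnotetext{\textit{Keywords: Boolean inverse semigroup, ample groupoid, forbidden subquotient, CCR, type I}}

\vspace{2em}
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract}.
Favre and Raum characterized CCR and type I ample groupoids by forbidden subquotients of the semigroup of compact open bisections. We give a short proof which reads these subquotients off an irreducible representation. It uses only Thoma's theorem on discrete groups and elementary \Cstar-algebra theory, and it requires neither second countability nor the Hausdorff property.

\section{Introduction}

The compact open bisections of an ample groupoid $\G$ form a Boolean inverse semigroup $\Gamma(\G)$, which determines $\G$ by noncommutative Stone duality \cite{LL13}. One may therefore ask how the representation theory of $\G$ shows in $\Gamma(\G)$. For the CCR and type I properties, Favre and Raum \cite{FR20} answered this question with the next two theorems, which they state for second countable Hausdorff groupoids. The monoid $\Bone$ is described in Example~\ref{ex:models}.

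\begin{introtheorem}
  \label{thm:A}
  An ample groupoid $\G$ is CCR if and only if
  \begin{itemize}
  \item all group quotients of corners of $\Gamma(\G)$ are virtually abelian, and
  \item $\Bone$ is not a subquotient of $\Gamma(\G)$.
  \end{itemize}
\end{introtheorem}

\begin{introtheorem}
  \label{thm:B}
  An ample groupoid $\G$ is type I if and only if
  \begin{itemize}
  \item all group quotients of corners of $\Gamma(\G)$ are virtually abelian, and
  \item no monoidal, $0$-simplifying subquotient of $\Gamma(\G)$ has infinitely many idempotents.
  \end{itemize}
\end{introtheorem}

In \cite{FR20} the subquotients forbidden in Theorem~\ref{thm:B} are just called infinite. This has to refer to their idempotents, which is also how the proof there uses it: the group $\Z$ is type I, although $\Gamma(\Z)$ is monoidal, $0$-simplifying and infinite as a set.

When $\G$ is a group, both results reduce to Thoma's theorem \cite{Tho68}. For groupoids, Clark \cite{Cla07} characterized the two properties by means of the isotropy groups and the orbit space, under an amenability assumption later removed by van Wyk \cite{vW17, vW18}. See \cite[Proposition 4.8]{CN24} for the \'etale type I case and \cite{CSvW19} for Steinberg algebras. The proof in \cite{FR20} starts from the theorems of Clark and Thoma, and translates the conditions on the orbit space with the help of Ramsay's Mackey--Glimm dichotomy \cite{Ram90} and noncommutative Stone duality.

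We bypass the orbit space, and of these four tools we keep only Thoma's theorem. The idea is to look at ranks of idempotents in an irreducible representation. The condition on groups implies that an idempotent of infinite rank can be split in two, and repeated splitting produces a forbidden subquotient. Conversely, finite dimensional representations equip monoidal subquotients with integer valued rank functions, and these exclude the forbidden ones by counting. The splitting construction for Theorem~\ref{thm:B} is Glimm's halving argument \cite{Gli61a, Gli61b}, which for bisections needs no approximations. The rank functions are unnormalized invariant means in the sense of \cite{KLLR15}, whose relation with traces is studied in \cite{Sta16}.

Since the argument applies to all ample groupoids, it also gives the other two main results of \cite{FR20} for arbitrary inverse semigroups $S$. Here $B(S)$ is the booleanization.

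\begin{introtheorem}
  \label{thm:C}
  An inverse semigroup $S$ is CCR if and only if
  \begin{itemize}
  \item all group subquotients of $S$ are virtually abelian, and
  \item $\Bone$ is not a subquotient of $B(S)$.
  \end{itemize}
\end{introtheorem}

\begin{introtheorem}
  \label{thm:D}
  An inverse semigroup $S$ is type I if and only if
  \begin{itemize}
  \item all group subquotients of $S$ are virtually abelian, and
  \item no monoidal, $0$-simplifying subquotient of $B(S)$ has infinitely many idempotents.
  \end{itemize}
\end{introtheorem}

Section~\ref{sec:preliminaries} fixes terminology. Section~\ref{sec:ranks} treats the second condition of each theorem and Section~\ref{sec:groups} the first. They are combined in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

This section collects the definitions and the standard facts that we use.

\subsection{Boolean inverse semigroups}

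For an element $s$ of an inverse semigroup $B$ we write $\supp s = s^*s$ and $\im s = ss^*$, and $E(B)$ is the set of idempotents. If $B$ has a zero, then $s$ and $t$ are \emph{orthogonal} when $s^*t = st^* = 0$. One calls $B$ \emph{Boolean} if $E(B)$ is a generalized Boolean algebra and any two orthogonal elements have a join, which we denote by $s + t$. An example is the monoid $\mathcal{I}(K)$ of partial bijections of a set $K$.

\emph{Morphisms} preserve products, zero and orthogonal joins, and hence also joins $e \vee f$ and differences $e \setminus f$ of idempotents. A \emph{Boolean inverse subsemigroup} is an inverse subsemigroup closed under orthogonal joins and differences of idempotents. Its images under surjective morphisms are \emph{subquotients} of $B$. A \emph{corner} is a subsemigroup $pBp$ with $p \in E(B)$. A group $H$ is a \emph{group quotient} of $B$ if there is a morphism from $B$ onto $H_0 = H \sqcup \{0\}$. We call $B$ \emph{monoidal} if it has a unit, and \emph{$0$-simplifying} if no ideal other than $\{0\}$ and $B$ is closed under orthogonal joins.

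\subsection{Ample groupoids}

An \emph{ample groupoid} $\G$ is an \'etale groupoid whose unit space $\Gnought$ is Hausdorff and has a basis of compact open sets. These sets are the idempotents of $\Gamma = \Gamma(\G)$, and each $s \in \Gamma$ acts as a homeomorphism $x \mapsto sx$ from $\supp s$ onto $\im s$. We write $d$ and $r$ for the source and range maps and $\G|_x$ for the isotropy group at $x$.

The full \Cstar-algebra $\Cstar(\G)$ is the enveloping \Cstar-algebra of the convolution algebra spanned by the indicator functions of compact open bisections \cite{Pat99, CZ22}. We identify a bisection with its indicator function. Then $\Gamma$ is a $*$-semigroup of partial isometries with dense linear span in $\Cstar(\G)$, and orthogonal joins are sums. For each unit $x$, the \emph{regular representation} of $\Cstar(\G)$ on $\ell^2(d^{-1}(x))$ is given by $s\delta_g = \delta_{sg}$ if $r(g) \in \supp s$, and $s \delta_g = 0$ otherwise.

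The following is needed only for Theorems~\ref{thm:C} and~\ref{thm:D}. The units of the Paterson groupoid $\G(S)$ of an inverse semigroup $S$ are the non-zero semilattice homomorphisms $\chi \colon E(S) \to \{0,1\}$. Its arrows are the germs $[s, \chi]$ with $\chi(s^*s) = 1$, going from $\chi$ to $s\chi = \chi(s^* \cdot s)$. Here $[s, \chi] = [t, \chi]$ means that $se = te$ for some $e$ with $\chi(e) = 1$. One has $\Cstar(S) \cong \Cstar(\G(S))$ \cite{Pat99, Ste10} and $B(S) \cong \Gamma(\G(S))$ \cite{LL13, Law20}. A \emph{group subquotient} of $S$ is a group which is a homomorphic image of an inverse subsemigroup.

\subsection{CCR and type I \texorpdfstring{\Cstar}{C*}-algebras}

A \Cstar-algebra is \emph{type I} if its image in each irreducible representation contains the compact operators, and \emph{CCR} if it always equals them. The same words are applied to $\G$ and $S$ according to the type of $\Cstar(\G)$ and $\Cstar(S)$. Recall that an irreducible \Cstar-algebra of operators containing one non-zero compact operator contains them all \cite[Theorem 2.4.9]{Mur90}. The next lemma is a textbook fact, whose proof we include to show that it is elementary.

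\begin{lemma}
  \label{lem:permanence}
  The CCR and type I properties pass to quotients and \Cstar-subalgebras.
\end{lemma}
\begin{proof}
  This is clear for quotients. Let $\sigma$ be an irreducible representation of $A \subseteq A'$. By Zorn's lemma, choose a closed ideal $I$ of $A'$ maximal subject to $\|\sigma(a)\| \leq \|a + I\|$ for all $a \in A$, or equivalently to $A \cap I \subseteq \ker \sigma$. There is an irreducible representation $\rho$ of $A'$ vanishing on $I$ such that $\rho|_A$ contains $\sigma$ \cite[Theorem 5.5.1]{Mur90}. If $A'$ is CCR, every $\sigma(a)$ is therefore compact. If $A'$ is type I, the preimage under $\rho$ of the compact operators is strictly larger than $I$. So it contains some $a \in A$ with $\sigma(a) \neq 0$, and $\sigma(a)$ is compact.
\end{proof}

We use Thoma's theorem in its form for the regular representation.

\begin{theorem}[\cite{Tho68, Kan69, Smi72}]
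  \label{thm:thoma}
  Let $H$ be a discrete group. If the reduced \Cstar-algebra $\mathrm{C}^*_{\mathrm{r}}(H)$ is type I, then $H$ is virtually abelian. If $H$ is virtually abelian, then its irreducible unitary representations are finite dimensional.
\end{theorem}

\section{Ranks of idempotents and forbidden subquotients}
\label{sec:ranks}

In this section we relate subquotients of $\Gamma = \Gamma(\G)$ to representations. We begin with two monoids of partial bijections of a countable set.

\begin{example}
  \label{ex:models}
  Let $\N = \{1, 2, \dotsc\}$. The monoid $\Bone$ consists of the compact open bisections of the groupoid $(\N \times \N) \sqcup \{\infty\}$, whose unit space is the one-point compactification of $\N$. Acting on $\N$, these are exactly the partial bijections which have finite domain or fix all but finitely many points of $\N$. So $\Bone$ is the Boolean inverse subsemigroup of $\mathcal{I}(\N)$ generated by the identity and the one-point maps $\varepsilon_{m,n} \colon n \mapsto m$.

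  Next, let $W$ be the set of $0$-$1$ sequences that are eventually zero. For words $v, w \in \{0,1\}^n$ define $\tau_{v,w} \in \mathcal{I}(W)$ by $wz \mapsto vz$, $z \in W$. For fixed $n$, the orthogonal joins of these maps form a copy of $\mathcal{I}(\{0,1\}^n)$. These copies increase with $n$, and their union $D$ is the \emph{dyadic inverse monoid} of \cite{LS17}. It has infinitely many idempotents. It is $0$-simplifying, because a non-zero ideal contains some $\tau_{v,w}$, hence all $\tau_{u,u} = \tau_{u,v}\tau_{v,w}\tau_{w,u}$ with $u$ of the same length, and these add up to $1$.
\end{example}

To find these monoids as subquotients, we restrict bisections to a set of units. Say that $s \in \Gamma$ \emph{preserves} $K \subseteq \Gnought$ if $y \in K \Leftrightarrow sy \in K$ for all $y \in \supp s$. Then $s$ induces a partial bijection $s|_K \in \mathcal{I}(K)$. No topological condition is imposed on $K$.

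\begin{lemma}
  \label{lem:restriction}
  A Boolean inverse subsemigroup $Q \subseteq \mathcal{I}(K)$ generated by restrictions of bisections preserving $K$ is a subquotient of $\Gamma$.
\end{lemma}
\begin{proof}
  The bisections preserving $K$ form a Boolean inverse subsemigroup containing $E(\Gamma)$, on which restriction is a morphism. If $s|_K$ and $t|_K$ are orthogonal, then $(\im t \setminus \im s)\, t\, (\supp t \setminus \supp s)$ is orthogonal to $s$ and has the same restriction as $t$. So the image of this morphism is a Boolean inverse subsemigroup. It thus contains $Q$, and $Q$ is a quotient of its preimage.
\end{proof}

We say that a representation $\rho$ of $\Cstar(\G)$ has the \emph{splitting property} if every $e \in E(\Gamma)$ for which $\rho(e)$ has infinite rank is a sum $f + f'$ of orthogonal idempotents of $\Gamma$ with $\rho(f) \neq 0 \neq \rho(f')$.

\begin{proposition}
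  \label{prop:construction}
  Let $\rho$ be an irreducible representation of $\Cstar(\G)$ with the splitting property.
  \begin{enumerate}[(i)]
  \item If its image contains a non-compact operator, then $\Bone$ is a subquotient of $\Gamma$.
  \item If its image contains no non-zero compact operator, then $D$ is a subquotient of $\Gamma$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The span of $\rho(\Gamma)$ is weakly dense in the bounded operators. So for $e, f \in E(\Gamma)$,
  \begin{equation}
    \label{eq:connect}
    \text{if } \rho(e) \neq 0 \neq \rho(f), \text{ then } \rho(s) \neq 0 \text{ for some } s \in f \Gamma e.
  \end{equation}

  (i) Some $\rho(s)$ has infinite rank, and hence so has $\rho(e_0)$ for $e_0 = \supp s$. Split $e_0$, then split a summand of infinite rank, and so on. This gives pairwise disjoint idempotents $f_1, f_2, \dotsc \leq e_0$ with $\rho(f_n) \neq 0$. By \eqref{eq:connect} we can successively choose $s_n \in f_n \Gamma e_{n-1}$ with $\rho(s_n) \neq 0$ and put $e_n = \supp s_n$. The non-empty compact sets $e_n$ decrease, so they have a common point $x$. Let $x_n = s_n x \in f_n$ and $K = \{x_n \mid n \in \N\}$, so that $K \cap f_n = \{x_n\}$. The bisection $s_m s_n^* \in f_m \Gamma f_n$ sends $x_n$ to $x_m$. Hence it preserves $K \cong \N$ and restricts to $\varepsilon_{m,n}$, while $e_0$ restricts to the identity. Now Lemma~\ref{lem:restriction} applies.

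  (ii) Here every idempotent $e$ with $\rho(e) \neq 0$ can be split. Start with any such idempotent $e_0$. Given $e_{n-1}$, split it as $f + f'$, choose $s_{n,1} \in f' \Gamma f$ with $\rho(s_{n,1}) \neq 0$ by \eqref{eq:connect}, and put $s_{n,0} = e_n = \supp s_{n,1}$. Then $s_{n,0}$ and $s_{n,1}$ have support $e_n$ and disjoint images contained in $e_{n-1}$. By induction on $n$, the products
  \begin{gather*}
    t_w = s_{1,w_1} \dotsm s_{n,w_n}, \qquad w \in \{0,1\}^n,
  \end{gather*}
  have support $e_n$ and pairwise disjoint images. Again pick $x \in \bigcap_n e_n$. Every $s_{m,0}$ fixes $x$, so for $z \in W$ the point $x_z = t_{z_1 \dots z_m} x$ is the same for all large $m$. For $w \in \{0,1\}^n$ and large $m$ we have
  \begin{gather*}
    x_{wz} = t_w y, \qquad \text{where } y = s_{n+1, z_1} \dotsm s_{n+m, z_m} x \in e_n \text{ does not depend on } w.
  \end{gather*}
  It follows that $\im t_w$ contains exactly those $x_z$ for which $z$ begins with $w$. In particular, $z \mapsto x_z$ identifies $W$ with a set $K$ of units. It also follows that $t_v t_w^*$, which has support $\im t_w$ and image $\im t_v$, sends $x_{wz}$ to $x_{vz}$. Hence it preserves $K$ and restricts to $\tau_{v,w}$, and Lemma~\ref{lem:restriction} applies.
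\end{proof}

For the converse we count dimensions.

\begin{proposition}
  \label{prop:obstruction}
  Let $Q \neq \{0\}$ be a monoidal subquotient of $\Gamma$.
  \begin{enumerate}[(i)]
  \item If $\G$ is CCR, then $Q$ is not isomorphic to $\Bone$.
  \item If $\G$ is type I and $Q$ is $0$-simplifying, then $E(Q)$ is finite.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\pi$ be a morphism from $C \subseteq \Gamma$ onto $Q$. Idempotents lift to idempotents, by taking supports. Passing to a corner of $C$, we may thus assume that $C$ has a unit. The closed span $A$ of $C$ in $\Cstar(\G)$ is a unital \Cstar-algebra, and the closed span $J$ of $\pi^{-1}(0)$ is an ideal of $A$.

  We claim that $f \notin J$ whenever $f \in E(C)$ and $\pi(f) \neq 0$. Let $a$ be a linear combination of $s_1, \dotsc, s_k \in \pi^{-1}(0)$ and put $f' = f \setminus \bigvee_i \supp s_i$. This projection is non-zero, since $\pi(f') = \pi(f)$, and it satisfies $(f - a)f' = f'$. So $\|f - a\| \geq 1$, proving the claim. In particular $A/J \neq 0$. By Lemma~\ref{lem:permanence}, $A/J$ is CCR in case (i) and type I in case (ii).

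  Every finite dimensional representation $\rho$ of $A/J$ defines a rank function
  \begin{gather*}
    \mu \colon E(Q) \to \Z_{\geq 0}, \qquad \mu(\pi(e)) = \rank \rho(e + J) \quad \text{for } e \in E(C).
  \end{gather*}
  It is well defined, because $\pi(e) = \pi(f)$ implies $e - f = (e \setminus f) - (f \setminus e) \in J$. It is additive on orthogonal idempotents, as these have orthogonal lifts, and it satisfies $\mu(\supp q) = \mu(\im q)$ for all $q \in Q$.

  (i) Suppose that $Q = \Bone$. By the claim, some irreducible representation $\rho$ of $A/J$ is non-zero on an idempotent lift of $\varepsilon_{1,1}$. It is finite dimensional, since $A/J$ is unital and CCR. Then $\mu(1) \geq \sum_{k = 1}^n \mu(\varepsilon_{k,k}) = n \mu(\varepsilon_{1,1}) \geq n$ for all $n$, which is absurd.

  (ii) Let $\rho$ be an irreducible representation of a simple quotient of $A/J$. Its image is simple, unital and contains the compact operators, so $\rho$ is finite dimensional. The set $\{q \in Q \mid \mu(\supp q) = 0\}$ is an ideal, because $\supp(q'q) \leq \supp q$ and $\im(qq') \leq \im q$. It is closed under orthogonal joins and does not contain $1$, so it is zero. Thus a family of pairwise orthogonal non-zero idempotents has at most $\mu(1)$ members, and the Boolean algebra $E(Q)$ is finite.
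\end{proof}

\section{Group quotients and the splitting property}
\label{sec:groups}

In this section we show that the condition on groups is necessary, and that it implies the splitting property. The middle implication below also appears in \cite[Proposition 4.1]{FR20}.

\begin{proposition}
  \label{prop:groups}
  For an ample groupoid $\G$, each of these statements implies the next.
  \begin{enumerate}[(a)]
  \item $\G$ is type I.
  \item All isotropy groups of $\G$ are virtually abelian.
  \item All group quotients of corners of $\Gamma$ are virtually abelian.
  \item All irreducible representations of $\Cstar(\G)$ have the splitting property.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For a unit $x$, let $\Gamma_x$ be the inverse semigroup of all $s \in \Gamma$ with $x \in \supp s$ and $sx = x$. Each $s \in \Gamma_x$ contains a unique arrow $s_x \in \G|_x$, and $s \mapsto s_x$ is a homomorphism onto $\G|_x$.

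  (a) $\Rightarrow$ (b). In the regular representation at $x$, every $s \in \Gamma_x$ leaves $\ell^2(\G|_x)$ invariant and acts there as left translation by $s_x$. So $\mathrm{C}^*_{\mathrm{r}}(\G|_x)$ is a quotient of the closed span of $\Gamma_x$. Apply Lemma~\ref{lem:permanence} and Theorem~\ref{thm:thoma}.

  (b) $\Rightarrow$ (c). Let $\pi \colon p \Gamma p \to H_0$ be a surjective morphism. The idempotents $e \leq p$ with $\pi(e) = 1$ form an ultrafilter, so they are exactly those containing a certain point $x \in p$. If $\pi(s) \neq 0$, then $\pi(s^*es) = 1$ for all these $e$, which says that $x \in \supp s$ and $sx \in e$. Hence $\pi^{-1}(H) = p \Gamma_x p$. If $s_x = t_x$ for $s, t \in p\Gamma_x p$, then $se = te$ for some such $e$, because $s \cap t$ is open, and so $\pi(s) = \pi(t)$. Thus $s_x \mapsto \pi(s)$ is a homomorphism from $\G|_x$ onto $H$.

  (c) $\Rightarrow$ (d). Let $\rho$ be an irreducible representation on $\cH$, and let $e$ be an idempotent with $\rho(e) \neq 0$ that cannot be split. Then $\rho(f) \in \{0, \rho(e)\}$ for all idempotents $f \leq e$. Applying this to supports and images, we see that the non-zero elements of $\rho(e \Gamma e)$ form a group $H$ of unitaries on $\rho(e)\cH$. Of two orthogonal elements of $e \Gamma e$ at least one is sent to zero, so $\rho \colon e \Gamma e \to H_0$ is a morphism. Hence $H$ is virtually abelian. It acts irreducibly, since its span is weakly dense in the bounded operators on $\rho(e)\cH$. By Theorem~\ref{thm:thoma}, $\rho(e)$ has finite rank.
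\end{proof}

For inverse semigroups, statement (b) can be expressed in terms of $S$.

\begin{lemma}
  \label{lem:semigroups}
  All group subquotients of an inverse semigroup $S$ are virtually abelian if and only if all isotropy groups of $\G(S)$ are.
\end{lemma}
\begin{proof}
  The isotropy group at $\chi$ is the image of $\{s \in S \mid \chi(s^*s) = 1,\ s\chi = \chi\}$ under $s \mapsto [s, \chi]$, so it is a group subquotient of $S$.

  Conversely, let $\theta$ be a homomorphism from an inverse subsemigroup $T \subseteq S$ onto a group $H$. Define a unit $\chi$ by letting $\chi(e) = 1$ if and only if $e \geq f$ for some $f \in E(T)$. Every $t \in T$ fixes $\chi$, since $e \geq f$ implies $t^*et \geq t^*ft$, and $t^*et \geq f$ implies $e \geq tft^*$. If $[t, \chi] = [u, \chi]$ for $t, u \in T$, then $tf = uf$ for some $f \in E(T)$, and so $\theta(t) = \theta(u)$. Thus $H$ is a quotient of the subgroup $\{[t, \chi] \mid t \in T\}$ of $\G(S)|_\chi$.
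\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

It remains to put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  If $\G$ is CCR, then it is type I, and the two conditions hold by Propositions~\ref{prop:groups} and~\ref{prop:obstruction}(i). Conversely, assume both conditions and let $\rho$ be an irreducible representation of $\Cstar(\G)$. It has the splitting property by Proposition~\ref{prop:groups}. By Proposition~\ref{prop:construction}(i) its image consists of compact operators, and hence of all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  If $\G$ is type I, the two conditions hold by Propositions~\ref{prop:groups} and~\ref{prop:obstruction}(ii). Conversely, the first condition gives the splitting property for every irreducible representation $\rho$, and the second one excludes $D$ as a subquotient. By Proposition~\ref{prop:construction}(ii) the image of $\rho$ contains a non-zero compact operator, and hence all of them.
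\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:D}]
  Statement (b) of Proposition~\ref{prop:groups} follows from (a) and implies (c). So it may replace the first condition in Theorems~\ref{thm:A} and~\ref{thm:B}. Apply these theorems to $\G(S)$ and use Lemma~\ref{lem:semigroups}.
\end{proof}

\begin{remark}
  The proof shows that in the second condition of Theorems~\ref{thm:B} and~\ref{thm:D} it is enough to forbid the single monoid $D$. It plays the role that the CAR algebra has in Glimm's theorem \cite{Gli61a}.
\end{remark}

\end{document}
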